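\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\prop}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{Stability in Random Hedonic Games\\ with Arbitrary Utility Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An assignment of people to teams will not last if someone prefers another team and that team is willing to take her. In additively separable hedonic games, assignments without this defect need not exist and are hard to find. Bullinger and Kraiczy (2024) showed that both obstacles disappear with high probability if utilities are independent and uniform on $(-1,1)$. We remove every assumption on the distribution.

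Our first main result is a single polynomial-time algorithm that, for every utility distribution, outputs an individually stable and contractually Nash-stable partition with high probability. Our second main result is that the stronger combination of individual rationality, entry denial, and exit denial is attainable with high probability if and only if utilities can be positive. We also determine the asymptotically smallest coalition size that permits this combination. Finally, for a broad class of continuous distributions with negative mean, we show that Nash-stable partitions typically do not exist.
\end{abstract}

\section{Introduction}

Suppose that a firm divides its staff into project teams. Every employee has an opinion of every colleague and values a team by adding up her opinions of its members. The firm would like a division that nobody upsets by changing teams. This situation is modeled by \emph{additively separable hedonic games} \citep{DG80,BJ02}.

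What counts as stable depends on who has to agree to a move. \emph{Nash stability} excludes all profitable moves. \emph{Individual stability} excludes those to which the new team consents, and \emph{contractual Nash stability} excludes those to which the old team consents \citep{BJ02,SD07}. Each of the three can be unattainable, and deciding whether it is attainable is NP-complete \citep{SD10,Bul22}.

\citet{BK24} initiated the study of these notions for independent and identically distributed utilities. For the uniform distribution $U(-1,1)$, their main theorem gives an efficient algorithm whose output is, with high probability, individually rational, \emph{entry-denying} (every coalition vetoes every outsider), and \emph{exit-denying} (every agent is held back by a fellow member). It is therefore individually stable and contractually Nash-stable. Their algorithm merges small cliques of friends, and it relies on the fact that a random group of strangers is worth roughly zero. This fails when the mean is negative, even for $U(-2,1)$, and their concentration estimates fail for heavy tails. They list richer distributions as a direction for future work.
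\begin{center}
\textit{For which utility distributions do random hedonic games have stable partitions?}
\end{center}

\paragraph{Our Contribution}
For individual stability and contractual Nash stability, the answer is: for all distributions, and for both notions at once. Let $X$ be a random utility, let $n$ be the number of agents, and put
\[
r=\Prob(X\ge0),\qquad \rho=\inf_{\theta\ge0}\Ex\, e^{\theta X}.
\]
We have $\rho=1$ whenever $X$ has a nonnegative mean or is symmetric. The statements about coalition sizes below concern the nontrivial case in which $X$ takes both signs.

\begin{itemize}
\item One deterministic polynomial-time algorithm finds an individually stable and contractually Nash-stable partition with high probability, for \emph{every} distribution (Theorem~\ref{thm:main}). The distribution may have atoms, heavy tails, or no mean, and the algorithm is not told what it is. The coalitions have size $(1+o(1))\log n/\log\frac1{r\rho}$.

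\item An individually rational, entry-denying, and exit-denying partition exists with high probability if and only if $\Prob(X>0)>0$ (Theorem~\ref{thm:entry}). Coalitions of size $(1+o(1))\log n/\log\frac1r$ suffice, and smaller ones do not (Proposition~\ref{prop:lower}). Such a partition can be found in polynomial time if $\rho=1$, and in time $n^{O(\log n)}$ in general. For $U(-1,1)$, this lowers the size from about $2.5\log_2 n$ in \citet{BK24} to the optimal $(1+o(1))\log_2n$.

\item Nash stability fails with high probability if $X$ has a negative mean, a bounded density, finite positive exponential moments, and can be positive (Theorem~\ref{thm:nash}). This covers $U(a,b)$ with $a+b<0<b$ and all Gaussians with negative mean.
\end{itemize}

The one remaining hypothesis of the first result is that the distribution does not change with $n$, and it cannot be dropped (Proposition~\ref{prop:varying}). We do not settle Nash stability for mean zero. Section~\ref{sec:nash} explains why the earlier argument for that case is incomplete.

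\section{Related Work}

Deterministic existence results for additively separable games restrict the utilities. Symmetric utilities guarantee Nash-stable partitions \citep{BJ02}, although finding even an individually stable one is then PLS-complete \citep{GS19}. Individual stability and contractual Nash stability can also be achieved if there is essentially one positive and one negative utility value \citep{BBT24}.

The closest work is that of \citet{BK24}. Besides their main theorem, they observe that a trivial partition is contractually Nash-stable with high probability for every distribution, and that the grand coalition is Nash-stable with high probability under a positive mean and finite variance. \citet{BCS25} study welfare approximation in random instances. \citet{CM26} show that a different stability problem, the random roommates problem, typically has no solution.

Several of our ingredients are borrowed. From \citet{BK24} we take the model, the two denial properties, the use of an initial clique as a reserve of utility, and the treatment of failed tests by a correlation inequality. Growing cliques by successive perfect matchings is a standard device in random graphs \citep[see, e.g.,][]{FP15}. Choosing members so as to shut out particular outsiders appears in the construction of maximal cliques by \citet{AK18}. Section~\ref{sec:entry} follows the strategy by which \citet{Bol88} colored random graphs. The main new ingredients are the way in which the reserve is spent (Section~\ref{sec:stage1}) and a last round that eliminates all remaining deviations simultaneously (Section~\ref{sec:stage2}).

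\section{Preliminaries}

Logarithms are natural unless a base is shown. Running times count additions and comparisons of utilities at unit cost.

\subsection{Hedonic Games and Stability}

A game consists of a set $N$ of $n$ agents and real utilities $u_a(b)$ for distinct $a,b\in N$. A \emph{coalition} is a nonempty subset of $N$. For any agent $a$ and set $C$, we write $u_a(C)=\sum_{b\in C\setminus\{a\}}u_a(b)$. Given a partition $\pi$ of $N$, let $\pi(a)$ be the coalition containing $a$.

A \emph{Nash deviation} moves an agent $a$ to some $C\in\pi\cup\{\emptyset\}$ with $u_a(C)>u_a(\pi(a))$. We say that $C$ \emph{admits} an agent $a\notin C$ if $u_b(a)\ge0$ for all $b\in C$. The deviation is \emph{individual} if $C$ admits $a$. It is \emph{contractual} if $u_b(a)\le0$ for all $b\in\pi(a)\setminus\{a\}$. A partition is \emph{Nash-stable}, \emph{individually stable}, or \emph{contractually Nash-stable} if it has no deviation of the respective kind.

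\begin{definition}
A coalition $C$ is
\begin{itemize}
\item \emph{individually rational} if $u_a(C)\ge0$ for all $a\in C$,
\item \emph{exit-denying} if for every $a\in C$ there is $b\in C\setminus\{a\}$ with $u_b(a)>0$,
\item \emph{entry-denying} if it admits no agent of $N\setminus C$, and
\item \emph{closed} if it admits no agent $x\in N\setminus C$ with $u_x(C)>0$.
\end{itemize}
A partition has one of these properties if all its coalitions do.
\end{definition}

An exit-denying partition is contractually Nash-stable. An entry-denying partition is closed. An individually rational and closed partition is individually stable, because a deviating agent must obtain positive utility from a coalition that admits her.

\subsection{Random Hedonic Games}

Fix a probability distribution $\D$ on $\mathbb R$. In a \emph{random hedonic game}, all utilities are independent samples from $\D$. Let $X\sim\D$, and let $S_j$ be a sum of $j$ independent copies of $X$, with $S_0=0$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every constant $A$. Implicit constants may depend on $\D$ and on a parameter $\eps$, and $n$ is always assumed large.

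We call $\D$ \emph{mixed} if $\Prob(X>0)>0$ and $\Prob(X<0)>0$. Define $r$ and $\rho$ as in the introduction. The Cram\'er--Chernoff theorem, which needs no moment assumption \citep{Che52,Bah71}, says that $\Prob(S_j\ge0)\le\rho^j$ and $\Prob(S_j\ge0)^{1/j}\to\rho$. For mixed $\D$, it follows that, uniformly for $j=O(\log n)$,
\begin{equation}\label{eq:cramer}
\rho^j n^{-o(1)}\le\Prob(S_j\ge0)\le\rho^j .
\end{equation}
Moreover, $r<\rho\le1$. Indeed, $\Ex e^{\theta X}$ is lower semicontinuous in $\theta\ge0$ and tends to infinity, so it attains its infimum, and it always exceeds $r$. For mixed $\D$, we may therefore fix constants $0<c\le M$ such that
\begin{equation}\label{eq:constants}
p:=\Prob(X\ge c)>0\qquad\text{and}\qquad r':=\Prob(X\ge -M)>r/\rho\ge r .
\end{equation}

We treat closedness and entry denial in parallel. The letter $\prop$ denotes one of the two properties, and
\[
\gamma=r\rho\ \text{ if $\prop$ is closedness},\qquad \gamma=r\ \text{ if $\prop$ is entry denial}.
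\]

\subsection{Tools}

\begin{lemma}[\citealp{Har60}]\label{lem:harris}
If $\mathcal T$ is an increasing and $\mathcal B$ a decreasing event in independent real random variables, then $\Prob(\mathcal T\cap\mathcal B)\le\Prob(\mathcal T)\Prob(\mathcal B)$.
\end{lemma}

\begin{lemma}[Janson's inequality for increasing events; \citealp{RW15}]\label{lem:janson}
Let $A_1,A_2,\dots$ be finitely many increasing events in independent real random variables. Put $\mu=\sum_i\Prob(A_i)$ and $\bar\Delta=\sum\Prob(A_i\cap A_j)$, where the sum ranges over ordered pairs such that $i=j$ or $A_i$ and $A_j$ are dependent. Then the probability that no $A_i$ occurs is at most $\exp(-\mu^2/(2\bar\Delta))$.
\end{lemma}

\begin{lemma}\label{lem:matching}
Consider a bipartite graph.
\begin{enumerate}
\item[(a)] Let $U$ be a subset of one side and $D>0$. If every vertex of $U$ has degree at least $D$ and every vertex on the other side has at most $D$ neighbors in $U$, then some matching covers $U$.
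\item[(b)] If $U$ and $U'$ lie on opposite sides and each is covered by a matching, then one matching covers both.
\item[(c)] If both sides have $k\le n$ vertices and edges appear independently with probability $q$, where $qk\ge n^{\Omega(1)}$, then w.o.p.\ there is a perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Hall's theorem by counting edges. Part (b) is the theorem of \citet{MD58}. For (c), a graph without a perfect matching has sets of sizes $i$ and $k+1-i$ on opposite sides with no edge between them, where $1\le i\le(k+1)/2$. This has probability at most $2\sum_{i\ge1}(k^2e^{-qk/2})^i$.
\end{proof}

\section{Simple Partitions and Small Coalitions}\label{sec:simple}

Distributions that are not mixed are easy. If $\Prob(X>0)=0$, then almost surely the partition into singletons is Nash-stable and no partition is exit-denying. If $\Prob(X<0)=0$, then the grand coalition $\{N\}$ is almost surely Nash-stable, individually rational, and entry-denying. If also $\Prob(X>0)>0$, it is exit-denying w.o.p., by a union bound over the agents.

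For mixed distributions, the following proposition tells us how large our coalitions must be.

\begin{proposition}\label{prop:lower}
Let $\D$ be mixed and $\eps>0$. W.o.p., no coalition of size at most $(1-\eps)\log n/\log\frac1\gamma$ has property $\prop$.
\end{proposition}

\begin{proof}
Fix a coalition $C$ of such a size $j$. An outsider $x$ is admitted with probability $r^j$. Independently, $u_x(C)>0$ holds with probability at least $p\,\Prob(S_{j-1}\ge0)$. By \eqref{eq:cramer}, $x$ witnesses a violation of $\prop$ with probability at least $\gamma^jn^{-o(1)}\ge n^{-1+\eps-o(1)}$. These events are independent for different $x$, so $C$ has property $\prop$ with probability at most $\exp(-n^{\eps-o(1)})$. There are only $n^{O(\log n)}$ choices of $C$.
\end{proof}

\section{Design of the Two-Stage Matching Algorithm}

Throughout this section, $\D$ is mixed.

\subsection{Outline of the Analysis}

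The natural way to grow a coalition of size $j$ is to add an agent who is admitted and has nonnegative utility for it. A fresh agent qualifies with probability about $(r\rho)^j$. This procedure stalls when $(r\rho)^j$ is about $1/n$, which by Proposition~\ref{prop:lower} is just where closedness begins. We need to get slightly past this point.

In Stage~1, the first members of a coalition, its \emph{founders}, are therefore chosen to like each other. They spend the resulting surplus in the last rounds by tolerating mildly negative utilities. This makes a polynomial factor more candidates eligible and takes us to a size $s$ with $n(r\rho)^s\le n^{-\eps}$.

At this size most coalitions are closed, but polynomially many may not be. However, each of them is threatened by only a bounded number of outsiders. In Stage~2, we give every threatened coalition a \emph{guard}, an additional member who vetoes all these outsiders.

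Given $s$, put $k=2\lfloor n/(2s+1)\rfloor$. Without looking at the utilities, split $N$ into \emph{layers} $L_1,\dots,L_s$ of size $k$ and a set $L$ of guards. Then
\[
|L|=n-ks=k/2+O(s).
\]
Write $N_0=N\setminus L$. Coalitions are ordered by the time at which their members join.

\subsection{Stage 1: Growing Coalitions Layer by Layer}\label{sec:stage1}

Let $t$ be the number of founders and $\ell$ the number of rounds in which they are lenient. We require
\begin{equation}\label{eq:param}
t\ge2,\qquad \ell\ge1,\qquad t+\ell\le s,\qquad \ell M\le(t-1)c .
\end{equation}
For $1\le i<j\le s+1$, define the thresholds
\[
\tau_{ij}=\begin{cases}
c&\text{if $j\le t$ or $i=j-1$,}\\
-M&\text{if $i\le t$ and $j>s+1-\ell$,}\\
0&\text{otherwise.}
\end{cases}
\]
The first two cases are disjoint by \eqref{eq:param}. An agent $a$ \emph{fits} the coalition $C=(b_1,\dots,b_{j-1})$ if
\begin{itemize}
\item $u_{b_i}(a)\ge\tau_{ij}$ for all $i<j$, and
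\item $u_a(b)\ge c$ for all $b\in C$ in case $j\le t$, and $u_a(C)\ge0$ in case $j>t$.
\end{itemize}

\paragraph{Stage 1.}
Start with the agents of $L_1$ as singletons. For $j=2,\dots,s$, form the bipartite graph of fitting pairs between the current coalitions and $L_j$. If it has no perfect matching, fail. Otherwise, extend the coalitions along its lexicographically first perfect matching.

\medskip
The lexicographically first perfect matching can be found in polynomial time by fixing partners one at a time.

\begin{lemma}\label{lem:ir}
Assume \eqref{eq:param}. A coalition with $s$ or $s+1$ members, each of whom fits her predecessors, is individually rational and exit-denying.
\end{lemma}

\begin{proof}
A founder receives at least $(t-1)c$ from the other founders. At most $\ell$ later members give her negative utility, each at least $-M$. Every other member has nonnegative utility on joining and nonnegative utility for all later members. Finally, the first member is valued at least $c$ by the second, and every other member is valued at least $c$ by her immediate predecessor.
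\end{proof}

We now choose the parameters. Put $\lambda=\log\frac1{r\rho}$ and $\alpha=1/(5\log\frac1p)$. For a constant
\[
0<\eps\le\tfrac13\min\{1,\ \alpha,\ \alpha\lambda c/M,\ \alpha\log(r'/r)\},
\]
let
\begin{equation}\label{eq:choice}
s=\lceil(1+\eps)\lambda^{-1}\log n\rceil,\qquad t=\lceil\alpha\log n\rceil,\qquad \ell=\lfloor(t-1)c/M\rfloor .
\end{equation}
Since $\rho\ge r\ge p$, we have $s\ge\frac52\alpha\log n\ge2t\ge t+\ell$. Thus \eqref{eq:param} holds.

\begin{lemma}\label{lem:stage1}
With the parameters \eqref{eq:choice}, a fixed agent fits a fixed coalition of size $j-1$ with probability $q_j\ge n^{-1+\eps}$, for all $2\le j\le s+1$. Stage~1 succeeds w.o.p.
\end{lemma}

\begin{proof}
If $j\le t$, then $q_j=p^{2(j-1)}\ge n^{-2/5}$. If $t<j\le s+1-\ell$, then \eqref{eq:cramer} gives
\[
q_j=p\,r^{j-2}\,\Prob(S_{j-1}\ge0)\ge(r\rho)^{s-\ell}n^{-o(1)}=n^{-1-\eps+\alpha\lambda c/M-o(1)} .
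\]
If $j>s+1-\ell$, then
\[
q_j=(r'/r)^t\,p\,r^{j-2}\,\Prob(S_{j-1}\ge0)\ge n^{-1-\eps+\alpha\log(r'/r)-o(1)} .
\]
All three bounds are at least $n^{-1+\eps}$ by the choice of $\eps$.

Round $j$ uses only utilities between $L_j$ and earlier layers, which previous rounds have not inspected. Given those rounds, its graph has independent edges of probability $q_j$. Lemma~\ref{lem:matching}(c) applies.
\end{proof}

Stage~2 needs only one further property of Stage~1.

\begin{definition}
A \emph{rule} reads the utilities within $N_0$ and either fails or returns a partition $\pi$ of $N_0$ into $k$ ordered coalitions of size $s$. It is \emph{monotone} if, whenever it returns $\pi$, it still returns $\pi$ after any utilities between different coalitions of $\pi$ are lowered.
\end{definition}

\begin{lemma}\label{lem:monotone}
Stage~1 is a monotone rule.
\end{lemma}

\begin{proof}
Lower utilities between different final coalitions and argue by induction on the round. The graph of the round gains no edge, and it keeps the edges of the matching that was chosen before. That matching is therefore still lexicographically first.
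\end{proof}

\subsection{Stage 2: Assigning Guards}\label{sec:stage2}

\paragraph{Stage 2.}
Form a bipartite graph with the $k$ coalitions on one side, and the guards and $k-|L|$ dummy vertices on the other. Join $C$ to a guard $a$ if $a$ fits $C$ and $C\cup\{a\}$ has property $\prop$. Join $C$ to all dummies if $C$ has property $\prop$. If there is a perfect matching, add every guard to her partner. Otherwise, fail.

\medskip
Whether a coalition has property $\prop$ does not depend on how the other agents are partitioned. Stage~2 therefore finds a suitable assignment of the guards whenever there is one. We prove that there is one for any monotone rule, as we use a different rule in Section~\ref{sec:entry}.

\begin{lemma}[Guard lemma]\label{lem:guard}
Let $\eps>0$ be constant, and let $s=\Theta(\log n)$ satisfy $n\gamma^s\le n^{-\eps}$. Let $\tau\in\{-M,0,c\}^s$ have at least $\eps\log n$ entries equal to $-M$. Say that a guard $a$ fits $C=(b_1,\dots,b_s)$ if $u_a(C)\ge0$ and $u_{b_i}(a)\ge\tau_i$ for all $i$. Suppose that this has probability $q\ge n^{-1+\eps}$ for fixed $a$ and $C$.

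Then, for every monotone rule, w.o.p.\ either the rule fails or Stage~2 succeeds on its output.
\end{lemma}

\begin{proof}
Fix a constant $A$. We show that Stage~2 is reached and fails with probability $O(n^{-A})$. Let $\pi$ be the output of the rule, and put $d=\log^2n$.

\emph{Step 1: a sparse graph of candidates.}
For the analysis only, keep each pair $(C,a)\in\pi\times L$ with probability $d/(qk)\le1$, using independent coins. Let $G$ be the bipartite graph of the pairs that are fitting and kept. The rule reads no utility involving a guard. Given $\pi$, the edges of $G$ are therefore independent, each with probability $d/k$. By Chernoff bounds, the following holds w.o.p.
\begin{itemize}
\item[(P1)] Every guard has degree between $0.9d$ and $2d$, and every coalition has degree at most $0.6d$.
\end{itemize}
For each constant $K$, the following also holds w.o.p.
\begin{itemize}
\item[(P2)] For every $C\in\pi$ and every $Z\subseteq N\setminus C$ with $|Z|\le K$, at least $(1-r)^Kd/4$ neighbors $a\notin Z$ of $C$ satisfy $u_a(x)<0$ for all $x\in Z$.
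\end{itemize}
Indeed, for fixed $C$ and $Z$, each guard outside $Z$ qualifies with probability at least $(1-r)^Kd/k$. These events involve disjoint sets of variables, and there are $(1/2+o(1))k$ of them. The failure probability is thus $e^{-\Omega(d)}$, and there are $O(n^{K+1})$ choices of $(C,Z)$.

We now define threats. If $\prop$ is entry denial, an agent $x\notin C$ \emph{threatens} $C$ if $C$ admits $x$. If $\prop$ is closedness, we require in addition that $u_x(C)>0$, or that $u_x(C\cup\{a\})>0$ for some neighbor $a\neq x$ of $C$ in $G$. In Steps~2 and~3, we find a constant $K$ such that, except with probability $O(n^{-A})$, the following holds.
\begin{itemize}
\item[(P3)] Every coalition is threatened by at most $K$ agents, and every guard has at most $K$ threatened neighbors.
\end{itemize}

\emph{Step 2: conditioning on $\pi$ and $G$.}
Fix values of $\pi$ and $G$ that have positive probability and satisfy (P1). Call a utility \emph{internal} if both its agents belong to the same coalition of $\pi$. Call it an \emph{edge utility} if its agents are a guard and a member of a coalition adjacent to her in $G$. Call all other utilities \emph{free}.

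The event that we observe these values is $\mathcal A\cap\mathcal B$. Here $\mathcal A$ says that all edges of $G$ are fitting and kept. The event $\mathcal B$ says that the rule returns $\pi$ and that no non-edge is both fitting and kept. The event $\mathcal A$ depends only on the edge utilities and the coins of the edges, and $\mathcal B$ depends only on the other variables. Moreover, $\mathcal B$ is decreasing in the free utilities, because the rule is monotone and fitting is an increasing event.

Let $\mathcal T$ be an event that depends only on edge utilities and free utilities and is increasing in the latter. Fix all variables except the free utilities, apply Lemma~\ref{lem:harris}, and integrate. This gives $\Prob(\mathcal T\cap\mathcal A\cap\mathcal B)\le\Prob(\mathcal T\cap\mathcal A)\Prob(\mathcal B)$, and hence
\begin{equation}\label{eq:dominate}
\Prob(\mathcal T\mid\pi,G)\le\Prob(\mathcal T\mid\mathcal A)=:\Prob^*(\mathcal T).
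\end{equation}
Under $\Prob^*$, the free utilities are independent samples from $\D$. The blocks of utilities belonging to the individual edges of $G$ are independent of these and of each other, and each block is conditioned on fitting.

Consequently, under $\Prob^*$ the events ``$C$ admits $x$'' are independent over all pairs $(x,C)$ with $C\in\pi$ and $x\notin C$. Such an event has probability $r^s$ if $(C,x)$ is not an edge of $G$. If it is an edge, the probability is at most $(r/r')^{\eps\log n}$, because of the thresholds equal to $-M$. Both values are at most $n^{-\eta}$ for a constant $\eta>0$.

\emph{Step 3: threats are locally rare.}
Let $\mathcal S\subseteq\pi$ consist of at most $2d$ coalitions. Let $\mathcal T$ be the event that there are more than $K$ pairs $(x,C)$ such that $C\in\mathcal S$ and $x$ threatens $C$. Inequality \eqref{eq:dominate} applies to $\mathcal T$.

Let $Y$ consist of the guards, and of the members of the coalitions, at distance at most two from $\mathcal S$ in $G$. By (P1), $|Y|=O(sd^3)=n^{o(1)}$. For $x\notin Y$, the event $E_x$ that $x$ threatens some coalition in $\mathcal S$ depends only on free utilities between $x$ and $Y$. These events are therefore independent under $\Prob^*$. By \eqref{eq:cramer} and a union bound over the coalitions in $\mathcal S$ and their neighbors,
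\[
\sum_{x\notin Y}\Prob^*(E_x)\le n\cdot2d(d+1)\gamma^s\le n^{-\eps+o(1)} .
\]
For a large enough constant $K_1$, the probability that at least $K_1$ of the events $E_x$ occur is thus at most $n^{(-\eps+o(1))K_1}\le n^{-A-1}$.

If fewer of them occur and $\mathcal T$ holds, then there is a set $Z$ with $|Z|<K_1$ such that $C$ admits $x$ for more than $K$ pairs $(x,C)\in(Y\cup Z)\times\mathcal S$. For fixed $Z$, there are $n^{o(1)}$ possible pairs. By the independence established in Step~2,
\[
\Prob^*(\mathcal T)\le n^{-A-1}+n^{K_1}\,n^{(-\eta+o(1))K}\le2n^{-A-1}
\]
for a large enough constant $K$. We apply this to every family $\mathcal S=\{C\}$ and to the neighborhood of every guard. There are at most $n$ such families, which proves (P3).

\emph{Step 4: the matching.}
Assume (P1)--(P3). Let $G'$ consist of those edges $(C,a)$ of $G$ for which $u_a(x)<0$ for every $x\ne a$ that threatens $C$. For each such edge, $C\cup\{a\}$ has property $\prop$. Indeed, an outsider witnessing a violation would threaten $C$, and so $a$ would not admit her. Also, an unthreatened coalition has property $\prop$ itself and keeps all its edges in $G'$.

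In $G'$, every guard has degree at least $0.9d-K\ge0.6d$, and every coalition has degree at most $0.6d$. By Lemma~\ref{lem:matching}(a), some matching covers all guards.

By (P2) and (P3), every threatened coalition has degree at least $(1-r)^Kd/4\ge K$ in $G'$, while every guard has at most $K$ threatened neighbors. So some matching covers all threatened coalitions.

By Lemma~\ref{lem:matching}(b), one matching of $G'$ does both. The $k-|L|$ coalitions that it misses are unthreatened and can be matched to the dummies.
\end{proof}

\section{Properties of the Algorithm}

We combine the two stages and remove the need to know $\D$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm, whose only input is the game, such that for every distribution $\D$ on $\mathbb R$ its output is w.o.p.\ individually stable and contractually Nash-stable.

If $\D$ is mixed, then for every $\eps>0$ the output is w.o.p.\ individually rational, exit-denying, and closed, and all its coalitions have size between $(1-\eps)\log n/\log\frac1{r\rho}$ and $(1+\eps)\log n/\log\frac1{r\rho}$. If in addition $\rho=1$, the same holds with entry denial in place of closedness when the algorithm is run with that property as its target.
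\end{theorem}

\begin{proof}
If no utility is positive, the algorithm returns the singletons. Otherwise, if no utility is negative, it returns the grand coalition. By Section~\ref{sec:simple}, this handles all distributions that are not mixed. For mixed distributions, these two cases have exponentially small probability.

In all other cases, the algorithm runs Stages~1 and~2 for all $s,t,\ell\in\{1,\dots,n\}$ with $2\le t\le s-\ell$ and $|L|\le k$. For each such triple, it tries all replacements of the two thresholds $c$ and $-M$ by utility values of the game or by $+\infty$. It discards every result that is not individually rational, exit-denying, and of property $\prop$. It returns a remaining result with the smallest $s$, or an arbitrary partition if none remains. This takes polynomial time.

Let $\D$ be mixed, and let $\prop$ be closedness, or entry denial if $\rho=1$. In both cases $\gamma=r\rho$. A run depends on $c$ and $M$ only through the sets of utilities that are at least $c$ and at least $-M$. Hence one of the runs coincides with the run that uses the constants \eqref{eq:constants} and the parameters \eqref{eq:choice}, for any given small $\eps$.

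In that run, Stage~1 succeeds w.o.p.\ by Lemma~\ref{lem:stage1}, and it is monotone by Lemma~\ref{lem:monotone}. We have $n\gamma^s\le n^{-\eps}$ and $q_{s+1}\ge n^{-1+\eps}$. Also, $t\ge\eps\log n$ of the thresholds $\tau_{i,s+1}$ equal $-M$. So Stage~2 succeeds w.o.p.\ by Lemma~\ref{lem:guard}, and its result is not discarded by Lemma~\ref{lem:ir}.

The output therefore has the three properties, which imply both stability notions. Its coalitions have size at most $(1+\eps)\lambda^{-1}\log n+2$. Since $\eps$ can be arbitrarily small, this gives the upper bound on the sizes. The lower bound is Proposition~\ref{prop:lower}.
\end{proof}

The speed of convergence in Theorem~\ref{thm:main} depends on $\D$. This is unavoidable, because the five-agent counterexample of \citet{BJ02} can be made to appear.

\begin{proposition}\label{prop:varying}
There are distributions $\D_n$ such that a random game with $n$ agents and utilities from $\D_n$ has no individually stable partition with probability bounded away from zero.
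\end{proposition}

\begin{proof}
Let $\D_n$ take each of the values $1$ and $2$ with probability $1/(2\sqrt n)$, and the value $-2n$ otherwise. The pairs with mutually positive utilities form a random graph $G(n,1/n)$, and every individually rational coalition is a clique in it. With probability bounded away from zero, this graph has a component that is a $5$-cycle \citep{ER60}. Given the graph, orient one such cycle. With probability $2^{-10}$, each of its agents values her successor at $2$ and her predecessor at $1$.

In this event, every individually rational partition leaves some agent $v$ of the cycle alone. Her predecessor has utility at most $1$, would obtain $2$ by joining $v$, and is admitted.
\end{proof}

\section{Entry Denial for Every Distribution}\label{sec:entry}

If $\rho<1$, entry denial requires coalitions that are larger by a constant factor than those of Theorem~\ref{thm:main}. We obtain them by replacing Stage~1 with an exhaustive search.

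\begin{theorem}\label{thm:entry}
A random hedonic game has w.o.p.\ an individually rational, entry-denying, and exit-denying partition if $\Prob(X>0)>0$. Otherwise, it almost surely has none.

If $\D$ is mixed, then for every $\eps>0$ such a partition with all coalitions of size at most $(1+\eps)\log n/\log\frac1r$ can w.o.p.\ be found in time $n^{O(\log n)}$.
\end{theorem}

By Section~\ref{sec:simple}, we may assume that $\D$ is mixed. Let $\eps>0$ be a small constant, and put
\[
s=\Big\lceil\frac{(1+\eps)\log n}{\log(1/r)}\Big\rceil,\qquad h=s-1,\qquad \delta=\frac{cp}{4M},\qquad g=\lceil\delta h\rceil .
\]
Define $k$, $N_0$, and $L$ from $s$ as before. Call a tuple $(v_1,\dots,v_h)$ of distinct agents \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For all $i\ne j$, we have $u_{v_i}(v_j)\ge-M$ if $j\le g$, and $u_{v_i}(v_j)\ge0$ if $j>g$.
\item[(G2)] Every member values at least $ph/2$ other members at $c$ or more, and is valued at $c$ or more by some other member.
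\end{itemize}
Goodness is an increasing event. A good tuple is exit-denying, and it gives each of its members utility at least $cph/2-Mg\ge cph/4-M\ge2M$.

\begin{lemma}\label{lem:good}
If $\eps$ is small enough, then w.o.p.\ every set of $k/2$ agents contains a good tuple.
\end{lemma}

\begin{proof}
Fix a set of $m=k/2=n^{1-o(1)}$ agents, and let $T$ be the number of $h$-tuples of distinct agents in it. Let $P$ be the probability that a given tuple satisfies (G1). Conditioned on (G1), the utilities within the tuple are independent, and each is at least $c$ with probability at least $p$. By Chernoff bounds, (G2) then fails with probability at most $he^{-\Omega(h)}$. The expected number of good tuples is thus $\mu\ge TP/2$.

Tuples that share at most one agent give independent events. At most $T^2(h^2/m)^j$ ordered pairs of tuples share exactly $j$ agents. Consider such a pair with $j\ge2$. Each of the $j(j-1)$ shared utilities is subject to two lower bounds in (G1), which hold with probabilities $y,y'\in\{r,r'\}$. It satisfies both with probability $yy'/\max\{y,y'\}$. At least $g_j=\max\{0,g-h+j\}$ shared agents are among the first $g$ entries of the first tuple. For the shared utilities directed at these agents, the maximum is $r'$. So both tuples are good with probability at most
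\[
P^2\big(r^{-j}(r/r')^{g_j}\big)^{j-1}.
\]
In the notation of Lemma~\ref{lem:janson}, this yields
\[
\frac{\bar\Delta}{\mu^2}\le\frac{4h^2}m\sum_{j=2}^hB_j^{\,j-1},\qquad\text{where}\quad B_j=\frac{h^2}m\,r^{-j}(r/r')^{g_j}.
\]

If $j\le h-g/2$, then $r^{-j}\le r^{-h}r^{g/2}\le r^{-h}(r/r')^{g/2}$. If $j>h-g/2$, then $g_j\ge g/2$. In both cases,
\[
r^{-j}(r/r')^{g_j}\le r^{-h}(r/r')^{\delta h/2}=r^{-(1-\beta)h},\qquad\text{where}\quad\beta=\frac{\delta\log(r'/r)}{2\log(1/r)}\in(0,1).
\]
Since $r^{-h}\le n^{1+\eps}$, every $\eps\le\beta/4$ gives $B_j\le n^{-3\eps+o(1)}$ for all $j$. Hence $\bar\Delta/\mu^2\le n^{-1-3\eps+o(1)}$. By Lemma~\ref{lem:janson}, our set contains no good tuple with probability at most $\exp(-n^{1+3\eps-o(1)})$. A union bound over at most $2^n$ sets completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
For $j\in\{s,s+1\}$, say that $a$ fits $C=(b_1,\dots,b_{j-1})$ if $u_a(C)\ge0$, $u_{b_{j-1}}(a)\ge c$, and $u_{b_i}(a)\ge-M$ for all $i<j-1$. By \eqref{eq:cramer}, this has probability at least $(r'\rho)^sn^{-o(1)}$. Since $r'\rho>r$, this is at least $n^{-1+\eps}$ when $\eps$ is small enough.

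Consider the following rule. Split $N_0$ into two fixed halves of size $ks/2$. Within each half, remove the lexicographically first good tuple, and repeat until $k/2$ tuples have been removed. This leaves $k/2$ agents in each half. Then append the leftover agents of each half to the tuples of the \emph{other} half, along the lexicographically first perfect matching of fitting pairs.

The removals succeed w.o.p.\ by Lemma~\ref{lem:good}. They do not inspect utilities between the halves, so both matchings exist w.o.p.\ by Lemma~\ref{lem:matching}(c). The rule is monotone. Indeed, lowering utilities between different final coalitions preserves the chosen tuples and matching edges, and it creates no new good tuple or fitting pair.

We apply Lemma~\ref{lem:guard} with $\prop$ being entry denial. Its hypotheses hold because $nr^s\le n^{-\eps}$ and $s-1\ge\eps\log n$ for small $\eps$. We obtain w.o.p.\ an entry-denying partition of $N$ into coalitions of size $s$ or $s+1$.

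The members of a good tuple start with utility at least $2M$, and they lose at most $M$ to each of at most two additions. The agent in position $s$ joins with nonnegative utility and can only gain from a guard. A guard has nonnegative utility. The partition is therefore individually rational. It is exit-denying because every added agent is valued at least $c$ by her predecessor.

The search for good tuples takes time $n^{O(\log n)}$, and all other steps are polynomial. Running the argument with a smaller $\eps$ gives the stated size bound.
\end{proof}

\section{A Negative Mean Rules Out Nash Stability}\label{sec:nash}

\citet[Theorem~7.7]{BK24} state that, with high probability, no partition is Nash-stable for $U(-1,1)$. We cannot build on their proof, which has a gap in the arXiv version of June 2024. Their Lemma~7.1 asserts that $\prod_{i=1}^kq_i^{s_i}\le(z/k)^n$ whenever $\sum q_i=z$ and $\sum s_i=n$. This fails for $s=(1,2)$ and $q=(\frac13,\frac23)$, as $\frac4{27}>\frac18$. They deduce in Lemma~7.5 that a partition into $k$ coalitions is Nash-stable with probability at most $k^{-n}$. This also fails: a partition into two singletons and one further coalition is Nash-stable with probability $(\frac12-o(1))^n$.

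We keep their idea of comparing an agent's own coalition with a sum that has one more term. For negative means, a finer count then succeeds.

\begin{theorem}\label{thm:nash}
Suppose that $X$ has a bounded density, that $\Ex e^{\theta X}<\infty$ for all $\theta>0$, and that $\Ex X<0<\Prob(X>0)$. Then w.o.p.\ a random hedonic game has no Nash-stable partition.
\end{theorem}

Together with Section~\ref{sec:simple} and the result of \citet[Section~4]{BK24} for positive means, this classifies all distributions $U(a,b)$ with $a+b\ne0$. The probability that a Nash-stable partition exists tends to $1$ if $a+b>0$ or $b\le0$, and to $0$ otherwise.

We need some notation for the proof. Let $\Lambda(\theta)=\log\Ex e^{\theta X}$, and let $x_{\max}\in(0,\infty]$ be the essential supremum of $X$. The derivative $\Lambda'$ is a smooth increasing bijection from $(0,\infty)$ to $(\Ex X,x_{\max})$. For $0\le x<x_{\max}$, define $\theta(x)$ by $\Lambda'(\theta(x))=x$, and put
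\[
I(x)=x\theta(x)-\Lambda(\theta(x)),\qquad v(x)=\Lambda''(\theta(x)).
\]
Then $I'(x)=\theta(x)\ge\theta_0:=\theta(0)>0$ and $e^{-I(0)}=\rho<1$. Chernoff's bound gives $\Prob(S_m\ge mx)\le e^{-mI(x)}$. Since $X$ has no atom, $I(x)\to\infty$ as $x\uparrow x_{\max}$.

We use the saddlepoint approximation of \citet{Dan54} in the following form, which is proved in the appendix.

\begin{lemma}\label{lem:saddle}
Fix $0<x_1<x_{\max}$. Uniformly for $0\le x\le x_1$, the density $f_m$ of $S_m$ satisfies
\[
f_m(mx)=\frac{e^{-mI(x)}}{\sqrt{2\pi m\,v(x)}}\,\big(1+O(1/m)\big).
\]
\end{lemma}

Put $m_-=\log n/(2\log\frac1r)$ and $m_+=3\log n/\log\frac1\rho$. A \emph{profile} is a sequence $(k_m)_{1\le m\le m_+}$ of nonnegative integers with $\sum_m mk_m=n$. It describes the partitions that have $k_m$ coalitions of size $m$.

Fix a profile, and associate with each of its coalitions an independent sum of as many copies of $X$ as the coalition has members. For $k_m>0$, leave out one coalition of size $m$, and let $Y_m$ be the maximum of $0$ and the other sums. With $S_{m-1}$ and $S_m$ independent of $Y_m$, define
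\[
P_m=\Prob(S_{m-1}\ge Y_m),\qquad Q_m=\Prob(S_m\ge Y_m),\qquad w_m=\frac{(nP_m)^me^{-nQ_m}}{m!}.
\]
Thus $P_m$ is the probability that a given member of a coalition of size $m$ has no Nash deviation. Since ties have probability zero, $\sum_mk_mQ_m\le1$.

\begin{lemma}\label{lem:weights}
Uniformly over all profiles, $\sum_{m:\,k_m>0}w_m=o(n/\log n)$.
\end{lemma}

\begin{proof}
An additional summand is nonnegative with probability $r$, so $Q_m\ge rP_m$. Hence $w_m\le r^{-m}\le\sqrt n$ for $m\le m_-$. Also, $w_m\le1$ if $P_m\le1/n$. These terms are negligible. From now on, let $m_-<m\le m_+$ and $P_m>1/n$. In particular, $m=\Theta(\log n)$.

For $y\ge0$, put $H(y)=\prod_j\Prob(S_j\le y)^{k_j}$ and $H_m(y)=\Prob(Y_m\le y)=H(y)/\Prob(S_m\le y)$. Then $H\le H_m\le H/(1-\rho)$ and $Q_m=\int_0^\infty f_mH_m$.

Choose a constant $x_1\in(0,x_{\max})$ with $m_-I(x_1)\ge3\log n$, and put $y_1=(m-1)x_1$. Since $\Prob(S_{m-1}\ge y_1)=O(n^{-3})$ and $P_m>1/n$, we have
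\[
P_m\le(1+O(n^{-2}))\int_0^{y_1}f_{m-1}H_m .
\]
H\"older's inequality now gives
\[
P_m^m\le2\,Q_m^{m-1}\int_0^{y_1}\frac{f_{m-1}(y)^m}{f_m(y)^{m-1}}\,H_m(y)\,dy .
\]
For $0\le y\le y_1$, put $x=y/m$ and $x'=y/(m-1)$. Then $m(m-1)(x'-x)=y$ and $v(x')/v(x)=1+O(1/m)$. By Lemma~\ref{lem:saddle},
\[
\frac{f_{m-1}(y)^m}{f_m(y)^{m-1}}=O(m^{-1/2})\,e^{-m(m-1)(I(x')-I(x))}\le O(m^{-1/2})\,e^{-\theta_0y}.
\]
Writing $J=\int_0^\infty e^{-\theta_0y}H(y)\,dy\le1/\theta_0$, we conclude that
\[
w_m\le O\Big(\frac{nJ}{m^{3/2}}\Big)\cdot\frac{(nQ_m)^{m-1}e^{-nQ_m}}{(m-1)!}.
\]
The last factor is a Poisson probability. It is always $O(m^{-1/2})$, and it is $e^{-\Omega(m)}$ unless $m/2\le nQ_m\le2m$. Thus $w_m=O(nJ/\log^2n)$ in all cases, and $w_m\le n^{1-\Omega(1)}$ unless $m/2\le nQ_m\le2m$.

Let $y_0=\log\log n$. If $H(y_0)\le1/\log n$, then $J\le(H(y_0)+e^{-\theta_0y_0})/\theta_0=o(1)$. Summing over $O(\log n)$ values of $m$ proves the claim in this case.

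Otherwise, Lemma~\ref{lem:saddle} and the bound $mI(y/m)\le mI(0)+\theta(x_1)y$ give
\[
\rho^m\ge Q_m\ge H(y_0)\int_{y_0}^{y_0+1}f_m(y)\,dy\ge\rho^m(\log n)^{-O(1)} .
\]
So $m/2\le nQ_m\le2m$ holds for only $O(\log\log n)$ values of $m$. The sum is then $O(n\log\log n/\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
A Nash-stable partition is individually rational. The expected number of individually rational coalitions with more than $m_+$ members is at most $\sum_{m>m_+}(n\rho^{m-1})^m=n^{-\Omega(\log n)}$. It therefore suffices to consider partitions that are described by a profile.

Fix a profile, and let $k=\sum_mk_m\ge n/m_+$. The utilities of different agents are independent. Using $n!\le e\sqrt n\,(n/e)^n$ and $\sum_mk_mQ_m\le1$, the expected number of Nash-stable partitions with this profile is
\[
n!\prod_m\frac{P_m^{mk_m}}{m!^{k_m}\,k_m!}\le e\sqrt n\prod_m\frac{w_m^{k_m}}{k_m!}\le e\sqrt n\,\frac{(\sum_mw_m)^k}{k!}\le e\sqrt n\,\Big(\frac{e\sum_mw_m}{k}\Big)^k ,
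\]
where $m$ ranges over the sizes with $k_m>0$. By Lemma~\ref{lem:weights}, this is at most $e\sqrt n\,e^{-k}=e^{-\Omega(n/\log n)}$. There are at most $(n+1)^{m_+}=e^{O(\log^2n)}$ profiles.
\end{proof}

\section{Conclusion}

For any fixed utility distribution, individual stability and contractual Nash stability are typically attainable together and in polynomial time. The distribution affects the size of the coalitions that we construct only through $r$ and $\rho$, to first order.

As in \citet{BK24}, the guarantee of individual stability carries over to fractional and modified fractional hedonic games \citep{ABB19,Ols12}, in which sums are replaced by averages. There, an agent with nonnegative utility accepts only newcomers whom she values nonnegatively, and she moves only to coalitions with a positive sum. An individually rational and closed partition is therefore individually stable in these games too.

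Two questions remain open. First, can the partition of Theorem~\ref{thm:entry} be found in polynomial time for every distribution? This appears difficult. Let utilities be $1$ or $-B$ with equal probability, for a large constant $B$. The mutually positive pairs form a random graph $G(n,\frac14)$. By Proposition~\ref{prop:lower}, an individually rational and entry-denying partition would yield a subgraph of edge density at least $1-2/(B+1)$ on at least $(2-o(1))\log_4n$ vertices. This is twice the size of the cliques found greedily \citep{GM75}, and we know of no polynomial-time method for finding such subgraphs.

Second, do Nash-stable partitions typically exist for $U(-1,1)$? The counterexamples in Section~\ref{sec:nash} concern the earlier proof and do not refute its conclusion. Heuristically, partitions whose coalition sizes decrease like $n/2^j$ need particular care. An agent has negative utility for all of the $j$ largest coalitions with probability $2^{-j}$, which is of the same order as the fraction of agents outside these coalitions.

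\appendix
\section*{Appendix: Omitted Proof from Section~\ref{sec:nash}}

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
Let $f$ be the density of $X$, and write $\theta=\theta(x)$ and $v=v(x)$. The tilted density $g_\theta(z)=e^{\theta z-\Lambda(\theta)}f(z)$ has mean $x$ and variance $v$. As $x$ ranges over $[0,x_1]$, the parameter $\theta$ ranges over a compact subset of $(0,\infty)$. Hence the densities $g_\theta$ form a compact subset of $L^1$, their fourth moments are bounded, and their variances are bounded away from zero. They are also bounded in $L^2$, since
\[
\int g_\theta^2\le\|f\|_\infty\, e^{\Lambda(2\theta)-2\Lambda(\theta)} .
\]
Let $\varphi_\theta$ be the characteristic function of $g_\theta$ after centering. By Plancherel's theorem, $\int|\varphi_\theta|^2=O(1)$. For $m\ge2$, Fourier inversion gives
\[
f_m(mx)=e^{-mI(x)}g_\theta^{*m}(mx)=\frac{e^{-mI(x)}}{2\pi}\int_{\mathbb R}\varphi_\theta(\xi)^m\,d\xi .
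\]
Fix a small constant $\xi_0>0$. By compactness and the Riemann--Lebesgue lemma, $|\varphi_\theta(\xi)|$ is bounded away from $1$ for $|\xi|\ge\xi_0$, uniformly in $\theta$. This range therefore contributes $e^{-\Omega(m)}$ to the integral.

For $|\xi|\le\xi_0$, we have $\log\varphi_\theta(\xi)=-v\xi^2/2-i\Lambda'''(\theta)\xi^3/6+O(\xi^4)$. Using $|e^z-1-z|\le|z|^2e^{|z|}$, we obtain
\[
\varphi_\theta(\xi)^m=e^{-mv\xi^2/2}\Big(1-\frac{im\Lambda'''(\theta)\xi^3}6\Big)+O\big((m\xi^4+m^2\xi^6)\,e^{-mv\xi^2/4}\big).
\]
The cubic term is odd and integrates to zero. The error term integrates to $O(m^{-3/2})$. The Gaussian term integrates to $\sqrt{2\pi/(mv)}+O(e^{-\Omega(m)})$. This proves the lemma.
\end{proof}

\end{document}
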